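\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
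\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Nilpotent Heegaard splittings and their stabilization index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Heegaard splittings modulo the Johnson--Morita filtration}

Let $\Sigma_g$ be a compact oriented surface of genus $g$ with one boundary component, and let $\cM_g$ be its mapping class group. The group $\pi=\pi_1(\Sigma_g)$ is free on $a_1,b_1,\dots,a_g,b_g$, and the boundary is $\zeta_g=\prod[a_i,b_i]$. Write $\pi=\pi^{(1)}\supset\pi^{(2)}\supset\cdots$ for the lower central series, $\rho^k$ for the action of $\cM_g$ on $\pi/\pi^{(k)}$, and $J^k$ for its kernel. Thus $\rho^2$ is the symplectic representation on $H=H_g=H_1(\Sigma_g)$, where $a_i\cdot b_i=1$, and $J^2$ is the Torelli group.

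Cap off $\Sigma_g$ with a disc, and let $N$ be the handlebody in which the $b_i$ bound discs. Let $\Lambda_g\subset\cM_g$ consist of the classes that extend over $N$. An element $h\in\cM_g$ gives a second handlebody $\bar N=h(N)$ with the same boundary, and so a Heegaard splitting of $W=N\cup-\bar N$. Equivalence classes of splittings are the double cosets $\Lambda_gh\Lambda_g$. Stabilization replaces $h$ by $h\#s\in\cM_{g+1}$, where $s\in\cM_1$ takes $b_1$ to $a_1$.

\begin{definition}
A \emph{level $k$ Heegaard splitting} of genus $g$ is a double coset $\Lambda_g\,hJ^k\Lambda_g$. Two of them are \emph{stably equivalent} if they have a common stabilization. The genus is never less than the rank of $H_1(W)$, that is, its least number of generators. The splitting is \emph{minimal} if the two are equal. $\|$
\end{definition}

Birman, Johnson and Putman \cite{BJP} gave a complete theory at level $2$. The stable class is determined by $H_1(W)$ and its linking form. Stably equivalent splittings of the same genus coincide unless they are minimal, so one stabilization always suffices. The minimal ones are separated by a determinant, and can be counted. Their paper ends by asking what the higher levels see, and by noting that it is unclear what should replace the linking form there.

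This article takes up all levels. We prove that at level $k$ one stabilization still suffices as soon as $g\ge 8k^3$. We also extend the whole classification of \cite{BJP}, in every genus and at every level, to the algebraic objects described next.

\subsection{Nilpotent Heegaard pairs}

The arguments of \cite{BJP} are phrased in terms of pairs of lagrangians in $H$. Here is the nilpotent version. Let $\hat\pi$ be the pronilpotent completion of $\pi$, and let $\hat\Gamma_g\supset\cM_g$ be the group of its continuous automorphisms that fix $\zeta_g$. Double brackets denote (closed) normal closure.

\begin{definition}
A \emph{lagrangian} is the kernel of a continuous surjection that maps $\hat\pi$ onto a free pronilpotent group of rank $g$ and kills $\zeta_g$. Its image $B$ in $\pi/\pi^{(k)}$ is a \emph{level $k$ lagrangian}, and its image in $H$ is written $B_2$. A \emph{level $k$ Heegaard pair} is an ordered pair $X=(B,\bar B)$ of level $k$ lagrangians. An \emph{isomorphism} is an element of $\hat\Gamma_g$ carrying one pair to another. The \emph{quotient} and the \emph{stabilizations} of $X$ are
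\[
Q(X)=(\pi/\pi^{(k)})/B\bar B,\qquad
X\#s^m=\big(\ncl{B,b_t},\ncl{\bar B,a_t}\big),\quad g<t\le g+m .
\]
The pair is \emph{minimal} if $g$ is the rank of $Q(X)^{\ab}$. $\|$
\end{definition}

A level $k$ splitting determines a level $k$ pair, whose quotient is $Q(W)=\pi_1(W)/\pi_1(W)^{(k)}$. For $k\le3$ the two notions coincide (Corollary~\ref{C:level3}). In general the splitting holds more information.

\subsection{Survey of the literature}

The first unstable invariant at level $2$ is due to Birman \cite{Bi}, and \cite{BJP} completes that work. The results we know at higher levels concern the stable problem. Stable equivalence at level $k$ is the $J_{k-1}$-equivalence surveyed in \cite{Ma}. At level $3$ it was classified by Cochran, Gerges and Orr \cite[Theorem 3.18]{CGO}. All homology spheres are stably equivalent at levels $3$, $4$ and $5$, by Morita \cite{Mo1}, Pitsch \cite{Pi} and Faes \cite{Fa} respectively. Pitsch and Riba \cite{PR} showed that this stops at level $6$. We know of no earlier bound on the number of stabilizations at any level above $2$. The number needed to make two actual Heegaard splittings isotopic is unbounded \cite{HTT}.

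Several of our tools are borrowed. The fundamental class in the homology of a nilpotent quotient, and the surgery argument that goes with it, come from Turaev \cite{Tu} and from \cite{CGO}. Section~\ref{S:generators} follows the method of Church and Putman \cite{CP}, with the regularity theorem of Church and Ellenberg \cite{CE} supplying explicit bounds. The twists of Section~\ref{S:index} are the eyeglass twists of Freedman and Scharlemann \cite{FS}. Separating genus $2$ splittings by their branch links goes back to \cite{BH,BGM}. Kasahara \cite{Ka} expanded the Jones representation at $-1$ and identified its first order term with a Johnson homomorphism. We will need the second order term.

\subsection{Four problems about nilpotent Heegaard splittings}

\noindent{\bf Problem 1:} Find the analogue of the linking form, and classify level $k$ pairs up to stabilization.

The analogue is a class $\lambda$ in a quotient of $H_3(Q)$, and $(Q,\lambda)$ is a complete invariant. See Theorem~\ref{T:pairs}(a).

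\medskip\noindent{\bf Problem 2:} Classify and count the unstabilized level $k$ pairs.

At every level, the only further invariant is the volume of a minimal pair, and one stabilization removes it. See Theorem~\ref{T:pairs}(b),(c). This also classifies all level $3$ splittings. Example~\ref{E:borromean} shows that there are more of these than level $2$ predicts.

\medskip\noindent{\bf Problem 3:} Bound the stabilization index of level $k$ splittings.

For $g\ge8k^3$, stably equivalent splittings of genus $g$ coincide unless they are minimal, so the index is at most $1$. In any genus it is at most $\max(1,8k^3-g)$, whatever the manifold. See Theorem~\ref{T:index} and Corollary~\ref{C:index}.

\medskip\noindent{\bf Problem 4:} Decide whether the restriction on the genus is needed for the first assertion of Problem 3.

It is, even for splittings of a single manifold. Two genus $2$ splittings of the homology sphere $\Sigma(2,3,7)$ differ at level $6$. See Theorem~\ref{T:example}.

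\medskip
Section~\ref{S:postscript} lists what remains open.

\section{Splitting and cancelling handles}

We often use that a map to a nilpotent group is onto if it is onto on abelianizations, and that finitely generated nilpotent groups are Hopfian.

\subsection{Lagrangians}

For a free abelian group $V$, let $L_j(V)$ be the degree $j$ part of the free Lie ring, and let $D_j(V)$ be the kernel of the bracket $V\otimes L_j(V)\to L_{j+1}(V)$. Let $\hat J^j\subset\hat\Gamma_g$ be the kernel of the action on $\pi/\pi^{(j)}$. For $j\ge 2$, the Johnson homomorphism sends $f\in\hat J^j$ to the map $x\mapsto f(x)x^{-1}$ in $\Hom(H,L_j(H))=H\otimes L_j(H)$. It is an equivariant surjection $\tau:\hat J^j\to D_j(H)$ with kernel $\hat J^{j+1}$ \cite{Mo2,GL}.

\begin{lemma}\label{L:torsor}
Let $B$ be a level $j$ lagrangian, $j\ge2$. Then $\hat J^j$ acts transitively on the level $j+1$ lagrangians over $B$. Each has as stabilizer the kernel of $\hat J^j\to D_j(H)\to D_j(H/B_2)$. Hence $\hat\Gamma_g$ is transitive on the lagrangians of any given level.
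\end{lemma}

\begin{proof}
Since $\zeta_g$ dies in the quotient, $B_2$ is a lagrangian in the usual sense. After applying a mapping class it is spanned by the $b_i$. A lagrangian over it has quotient free on the $a_i$. It is therefore normally generated by elements $b_iu_i^{-1}$, for unique $u_i$ in the commutator subgroup of the free pronilpotent group on the $a_i$, and $\prod[a_i,u_i]=1$. Level $j$ records the $u_i$ modulo weight $j$.

If $u_iw_i$ describes a second lagrangian, with $w_i$ of weight $j$, comparing the two relations gives $\sum a_i\otimes w_i\in D_j(H/B_2)$. An element $f\in\hat J^j$ multiplies $b_iu_i^{-1}$ by $\tau(f)(b_i)$ modulo weight $j+1$. So it changes $\sum a_i\otimes w_i$ by the image of $\pm\tau(f)$. Finally, $D_j(H)\to D_j(H/B_2)$ is onto because $H\to H/B_2$ splits.
\end{proof}

\begin{corollary}\label{C:level3}
For $k\le3$, level $k$ splittings correspond bijectively to isomorphism classes of level $k$ pairs.
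\end{corollary}

\begin{proof}
We have $\rho^2(\cM_g)=\Sp(H)$, and $\rho^2(\Lambda_g)$ is the stabilizer of $\langle b_i\rangle$ \cite{Bi}. Moreover $\tau(J^2)=\bigwedge^3H=D_2(H)$ \cite{J1}, and $\tau(J^2\cap\Lambda_g)$ is the kernel of the map to $\bigwedge^3(H/\langle b_i\rangle)$ \cite[Lemma 2.5]{Mo1}. So $\cM_g$ and $\hat\Gamma_g$ have the same image at level $k$, and $\rho^k(\Lambda_g)$ is the full stabilizer of the standard lagrangian.
\end{proof}

\subsection{Frames}

\begin{definition}
Let $Y=(C,\bar C)$ be a level $k$ pair of genus $g+m$. A \emph{frame} for $Y$ consists of classes $x_t\in\bar C_2$ and $y_t\in C_2$, for $g<t\le g+m$, with $x_t\cdot y_u=\delta_{tu}$. $\|$
\end{definition}

\begin{lemma}\label{L:split}
For each frame there are a pair $X$ and an isomorphism $X\#s^m\to Y$ that sends $a_t,b_t$ to $x_t,y_t$ on homology.
\end{lemma}

\begin{proof}
After applying a mapping class, $x_t=a_t$ and $y_t=b_t$. Then $Y$ is a stabilization at level $2$. Suppose it is a stabilization at level $j$. By Lemma~\ref{L:torsor}, its level $j+1$ image is $(fC',\bar f\bar C')$, where $(C',\bar C')$ is a stabilization and $f,\bar f\in\hat J^j$. We may choose
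\[
\tau(f)\in D_j(H_g\oplus\langle a_t\rangle),\qquad \tau(\bar f)\in D_j(H_g\oplus\langle b_t\rangle).
\]
Since $a_t\in\bar C_2$, the element $f$ acts on $\bar C'$ as some element of $\hat\Gamma_g$ does. The same holds for $\bar f$ and $C'$. So $(f\bar f)^{-1}Y$, which is $(\bar f^{-1}C',f^{-1}\bar C')$ at level $j+1$, is a stabilization at that level.
\end{proof}

\begin{lemma}\label{L:cancel}
Let $X=(B,\bar B)$ and $X'=(B',\bar B')$ have genus $g$. Let $Y=(C,\bar C)$ have genus $g+m$, with
\[
C=\ncl{B,b_t},\qquad \bar B\subset\ncl{\bar C,b_t}.
\]
(For example, $Y=X\#s^m$.) Let $\Phi:X'\#s^m\to Y$ be an isomorphism for which the matrix $(\Phi(a_t)\cdot b_u)$ is unimodular. Then there is an isomorphism $\Psi:X'\to X$ such that $\Psi$ followed by the inclusion induces the same map $Q(X')\to Q(Y)$ as $\Phi$.
\end{lemma}

\begin{proof}
Let $G$ be the quotient of the genus $g+m$ group $\hat\pi$ by $\ncl{\Phi(a_t),b_t}$. Let $i$ and $i'$ be the maps from the genus $g$ group to $G$ given by the inclusion and by $\Phi$. By unimodularity, the $\Phi(a_t)$ and $b_t$ form a basis of $H_{g+m}$ together with a basis of $H_g$, and also together with a basis of $\Phi(H_g)$. So $i$ and $i'$ are isomorphisms. Both send $\zeta_g$ to the image of $\zeta_{g+m}$. Hence $\Psi=i^{-1}i'$ lies in $\hat\Gamma_g$.

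In $G/G^{(k)}$, the image of $C$ equals $i(B)$ and contains $i'(B')$. The image of $\bar C$ equals $i'(\bar B')$ and contains $i(\bar B)$. Both containments are equalities, since all four quotients are free nilpotent of rank $g$. Thus $\Psi$ is an isomorphism of pairs. The last assertion holds because the map to $Q(Y)$ factors through $G$.
\end{proof}

\subsection{A lemma on presentations}

Let $\varpi:A\to M$ be a surjection from a finitely generated free abelian group, with kernel $R$. A \emph{decomposition} is a direct sum $A=A_0\oplus S$ with $S\subset R$.

\begin{lemma}\label{L:elementary}
If $S$ has rank $m\ge2$, the group of automorphisms $\Psi$ of $A$ with $\varpi\Psi=\varpi$ is generated by its elements that preserve $A_0$ or $S$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the subgroup that these elements generate. Choose a basis $s_i$ of $S$, and a basis $e_i$ of $A_0$ such that $R\cap A_0$ is spanned by the $\nu_ie_i$, with $\nu=\nu_1\mid\nu_2\mid\cdots$. We multiply $\Psi$ on the left by elements of $\mathcal E$ until it preserves $S$.

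The vector $\Psi(s_m)=(r,v)\in(R\cap A_0)\oplus S$ is primitive. As $\Z$ has stable rank $2$, adding multiples of the coordinates of $r$ to those of $v$ makes $v$ primitive. We can then arrange that $\Psi(s_m)=s_m$. Repeating this, we reach $\Psi(s_i)=s_i$ for $i\ge2$, and $\Psi(s_1)\equiv r+vs_1$ modulo these $s_i$, with $v\in\Z$. We may assume that $r\ne0$ and, after one more move, that $v\neq0$.

Taking determinants shows that $v\equiv\pm1\pmod\nu$. The moves $e_i\mapsto e_i+c\nu e_1$ then make the first coordinate $r_1$ of $r$ prime to $v$. Now some element of $\SL(\langle e_1,s_1\rangle)$ congruent to $1$ modulo $\nu$ takes $(r_1,v)$ to $(0,\pm1)$. After applying it, one more move finishes the reduction.

It remains to show that $\mathcal E$ contains the level $\nu$ congruence subgroup of $\SL(\langle e_1,s_1,s_2\rangle)$. By Mennicke's theorem \cite{Me}, that group is generated by the transvections $1+\nu u\otimes w$ with $w(u)=0$. Conjugating by $\GL(S)$, we may take $u\in\langle e_1,s_1\rangle$. Write $w=w'+cs_2^*$ with $w'(s_2)=0$. Then
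\[
1+\nu u\otimes w=[\,1+\nu u\otimes s_2^*,\ 1+s_2\otimes w'\,]\,(1+c\nu u\otimes s_2^*)\in\mathcal E.\qedhere
\]
\end{proof}

\section{The classification of nilpotent Heegaard pairs}

\subsection{Statement of results. Solutions to Problems 1 and 2}

Let $X=(B,\bar B)$ be a level $k$ pair with quotient $Q$. Let $P$ and $\bar P$ be the quotients of $\pi/\pi^{(k)}$ by $B$ and $\bar B$, and let $I\subset H_3(Q)$ be the image of $H_3(P)$. Any two surjections onto $Q$ from free nilpotent groups of class $k-1$ factor through each other. So $I$ depends only on $Q$ and $k$, and is also the image of $H_3(\bar P)$.

By Hopf's formula, $\zeta_g$ defines a class in $H_2$ of the group $\pi/\ncl{\zeta_g}\pi^{(k)}$, namely the fundamental class of the closed surface. The same formula shows that this class is fixed by $\hat\Gamma_g$ and dies in $H_2(P)$ and $H_2(\bar P)$.

\begin{definition}
Represent this class by a cycle in the bar complex, and choose $3$-chains $c$ of $P$ and $\bar c$ of $\bar P$ that bound it. The \emph{linking class} of $X$ is
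\[
\lambda(X)=[c-\bar c]\in H_3(Q)/I .
\]
It does not depend on the choices, and it is preserved by isomorphisms. $\|$
\end{definition}

Let $r$ be the rank of $Q^{\ab}$. Then $\bigwedge^rQ^{\ab}\cong\Z/\nu$, where $\nu$ is the least torsion coefficient, or $0$ if there is no torsion. So each automorphism of $Q$ has a determinant in $(\Z/\nu)^\times$. As in \cite{BJP}, the \emph{volume} of a minimal pair is the image in $\bigwedge^rQ^{\ab}$ of the two generators of $\bigwedge^r(H/B_2)$.

\begin{theorem}\label{T:pairs}
Let $k\ge2$, let $X$ and $X'$ be level $k$ Heegaard pairs, and let $\phi:Q(X')\to Q(X)$ be an isomorphism.
\begin{enumerate}
\item[{\rm(a)}] $\phi$ is induced by an isomorphism between stabilizations of $X'$ and $X$ if and only if $\phi_*\lambda(X')=\lambda(X)$.
\item[{\rm(b)}] Suppose that this holds and that the pairs have the same genus. If they are not minimal, $\phi$ is induced by an isomorphism $X'\to X$. If they are minimal, it is so induced exactly when it preserves the volume.
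\item[{\rm(c)}] The number of isomorphism classes of minimal pairs that are stably isomorphic to $X$ is the index in $(\Z/\nu)^\times$ of the subgroup
\[
\{\pm\det\psi:\ \psi\in\mathrm{Aut}\,Q(X),\ \psi_*\lambda(X)=\lambda(X)\}.
\]
\end{enumerate}
\end{theorem}

Comparing with \cite{BJP}, we see that for $k=2$ the class $\lambda$ carries the same information as the linking form.

\begin{example}\label{E:borromean}
Let $W$ be the $(15,15,15)$ surgery on the Borromean rings. Then $H_1(W)=(\Z/15)^3$, and the triple cup product modulo $15$ is $\pm\det$. At level $3$, products of degree one classes vanish in $H^2(P;\Z/15)$, so triple cup products vanish on $I$. An automorphism preserving $\lambda$ therefore has determinant $1$. Hence the stable class of $W$ contains $8/2=4$ minimal splittings at level $3$. At level $2$ the count of \cite{BJP} is $8/4=2$. $\|$
\end{example}

\subsection{Proof of the stable classification}

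Call a compact oriented $3$-manifold $M$ with connected boundary a \emph{homology handlebody} if $H_1(\partial M)\to H_1(M)$ is onto. By duality, $H_1(M)$ is free of rank the genus of $\partial M$, and $H_2(M)=0$. By Stallings' theorem \cite{St}, $M$ defines a lagrangian.

A \emph{homology splitting} $W=M\cup-\bar M$ into homology handlebodies thus gives a pair, with quotient $Q(W)$ and linking class $[W]$. Every level $k$ pair arises in this way. This follows from Lemma~\ref{L:torsor} and from \cite[Theorem 3]{GL}, by which the action of any element of $\hat\Gamma_g$ on $\pi/\pi^{(k)}$ is realized by a homology cobordism. In particular $\lambda$ is unchanged by stabilization, which proves the ``only if'' part of (a).

We may ignore base points. Indeed, pushing the capping disc around a loop preserves every lagrangian and induces conjugation by that loop on the quotient.

\begin{lemma}\label{L:tube}
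The pairs of any two homology splittings of $W$ have a stable isomorphism inducing the identity of $Q(W)$.
\end{lemma}

\begin{proof}
Drill an arc out of $\bar M$ and add it to $M$. This gives a homology splitting $M_1\cup-\bar M_1$. Let $X$ be the old pair, $Y=(C,\bar C)$ the new one, and $b$ the meridian of the arc. Since $\pi_1M_1=\pi_1M*\Z$ and $\pi_1\bar M=\pi_1\bar M_1/\ncl b$, the two conditions on $Y$ in Lemma~\ref{L:cancel} hold. Since $H_1(\bar M_1)/b$ is free of rank $g$, the class $b$ is primitive in $H/\bar C_2$. So there is a frame $(x,b)$. Lemmas~\ref{L:split} and~\ref{L:cancel} now give $Y\cong X\#s$, compatibly with $Q(W)$. The same holds for arcs in $M$.

Drilling out the cocores of the $2$-handles of $\bar M$, in a handle decomposition without $3$-handles, makes it a handlebody. Doing the same to the other side gives a Heegaard splitting. By the Reidemeister--Singer theorem, any two Heegaard splittings become isotopic after further drilling.
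\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pairs}(a)]
By Lemma~\ref{L:tube} and its proof, we may suppose that $X$ and $X'$ come from Heegaard splittings of $W=N\cup-\bar N$ and $W'$. Put $Q=Q(X)$. By hypothesis $\phi_*[W']-[W]$ lies in $I$. Since $\Omega_3=H_3$, it is represented by a closed connected $3$-manifold $Z$ mapped to $K(P,1)$, and $W\#Z$ is bordant to $W'$ over $K(Q,1)$.

Take a connected bordism with no $0$- or $4$-handles. Both ends surject onto $Q$. So each $1$-handle can be slid until its core closes up to a loop that is trivial in $Q$. Surgery on that loop trades it for a $2$-handle. The $3$-handles are traded from the other end. Thus $W'$, with the map $\phi$, is obtained from $W\#Z=(N\#Z)\cup-\bar N$ by surgery on a link whose components are trivial in $Q$.

Isotope the link into $N\#Z$. The kernel of $P\to Q$ is normally generated by meridians of $\bar N$. After sliding over meridian discs of $\bar N$, each component is therefore trivial in $P$. Let $M'$ be the result of the surgery on $N\#Z$. Then $W'=M'\cup-\bar N$, and the map $\pi\to P$ extends to $\pi_1M'$.

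As $\phi$ is an isomorphism, the splitting surface generates $H_1(W')$. As $\bar N$ is a handlebody, it also generates $H_1(M')$. So $M'$ is a homology handlebody, and the surjection $Q(M')\to P$ is an isomorphism. This homology splitting of $W'$ has pair exactly $X$, and it identifies $Q(W')$ with $Q$ by $\phi$. Now apply Lemma~\ref{L:tube} to $W'$.
\end{proof}

\subsection{Proof of the unstable classification and the count}

We use two results of \cite[\S3]{BJP}, on surjections from free abelian groups of equal rank onto a given abelian group. If the rank is not the least possible, any two of them differ by an isomorphism of their sources. If it is the least possible, they do so exactly when they have the same volume.

Let $Y=(C,\bar C)$ be a pair, and consider $\varpi:A=H/C_2\to Q(Y)^{\ab}$. A frame gives a decomposition $A=A_0\oplus S$, where $S$ is spanned by the $x_t$ and $A_0$ is the annihilator of the $y_t$. Every decomposition comes from a frame, because $C_2=A^*$ and $\ker\varpi$ is the image of $\bar C_2$. Lemma~\ref{L:split} then provides a destabilization of $Y$, whose presentation is $\varpi|A_0$.

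If two decompositions share a summand, their frames have a unimodular matrix $(x'_t\cdot y_u)$. By Lemma~\ref{L:cancel}, the two destabilizations are then isomorphic over $Q(Y)$.

\begin{proof}[Proof of Theorem~\ref{T:pairs}(b)]
Isomorphisms clearly preserve volumes. Conversely, let $\Phi:X'\#s^m\to Y=X\#s^m$ induce $\phi$, with $m\ge2$. Then $X$ and $X'$ are destabilizations of $Y$, belonging to decompositions $A_0\oplus S$ and $A_0'\oplus S'$. Under the hypotheses of (b), there is an isomorphism $A_0\to A_0'$ commuting with $\varpi$. Extend it to an automorphism $\Psi$ of $A$ with $\Psi(S)=S'$.

By Lemma~\ref{L:elementary}, $\Psi=\Psi_1\cdots\Psi_n$, where each $\Psi_i$ commutes with $\varpi$ and preserves $A_0$ or $S$. Consecutive decompositions in the sequence $\Psi_1\cdots\Psi_i(A_0,S)$ share a summand. So $X$ and $X'$ are isomorphic over $Q(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pairs}(c)]
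Let $Y$ be a non-minimal stabilization of $X$. Every minimal presentation of $Q(Y)^{\ab}$ has a stabilization equivalent to $\varpi$, and so occurs as $\varpi|A_0$. Hence minimal pairs exist in the stable class, and every volume occurs. By (a) and (b), their isomorphism classes are the orbits of the automorphism group of $(Q,\lambda)$ on the set of volumes.
\end{proof}

\section{Generators for the Johnson images}\label{S:generators}

We now turn to double cosets. The images of $J^j$ and $J^j\cap\Lambda_g$ under $\tau$ are not known in general. All we need is that they are spanned by elements involving few handles.

Draw $\Sigma_n$ as a disc in which $n$ small discs in convex position are replaced by handles. For $S\subset\{1,\dots,n\}$, let $\Sigma_S$ be the part over a neighbourhood of the convex hull of the discs in $S$. These subsurfaces are nested as the sets are. Each is carried to a standard one by an element of $\Lambda_n$ permuting the handles.

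Let $G$ denote either $J^2$ or $J^2\cap\Lambda_n$. Let $G_S$ be its subgroup supported in $\Sigma_S$, and put $G^j=G\cap J^j$ and $G^j_S=G_S\cap J^j$. The groups
\[
V^j(S)=\tau(G_S^j)\subset H_S^{\otimes(j+1)}
\]
form an FI-module over $\Z$, that is, a functor on finite sets and injections. It is \emph{generated in degree $\le p$} if each $V^j(S)$ is spanned by the $V^j(T)$ with $T\subset S$ and $|T|\le p$.

\begin{proposition}\label{P:generation}
For $2\le j<k$ and either choice of $G$, the module $V^j$ is generated in degree $\le4k^2(k-2)$.
\end{proposition}

We use two tools. The FI-module $S\mapsto H_S^{\otimes q}$ is free on monomials of degree $\le q$, and so is its quotient by any submodule spanned by monomials.

\begin{lemma}\label{L:CE}
Let $f:V\to F$ be a map of FI-modules, with $V$ generated in degree $\le p$ and $F$ free on generators of degree $\le q$. Then $\ker f$ is generated in degree $\le p+q+1$. Moreover $(fV)(S)$ is the colimit of the $(fV)(T)$ over the subsets $T\subset S$ of size at most $p'$, for any $p'\ge p+q+1$.
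\end{lemma}

\begin{proof}
By \cite[Theorem A]{CE}, an FI-module generated in degree $\le q$ and related in degree $\le p$ has $H_i$ zero in degrees above $i+p+q-1$. So $H_1(fV)=H_2(F/fV)$ vanishes above $p+q+1$. The sequence $H_1(fV)\to H_0(\ker f)\to H_0(V)$ gives the first claim. Applying it to a free cover of $V$ presents $fV$ by free modules of degree $\le p'$. The colimit formula holds for these, and passes to cokernels.
\end{proof}

\begin{lemma}\label{L:poly}
Let $w_1,w_2,\dots$ be endomorphisms of $H$ with $(w_i-1)(w_l-1)=0$ for all $i,l$. Then any product of $q+1$ of the operators $w_i^{\otimes q}-1$ is zero.
\end{lemma}

\begin{proof}
Each term in the expansion applies two factors $w_i-1$ in the same slot.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:generation}]
Put $d=4k^2$. We may assume $n>d$.

\emph{Step 1: $G/G^k$ is generated by the $G_S$ with $|S|\le d$.} By nilpotence it suffices to check this in the abelianization $M$ of $G/G^k$. Let $M_S$ be the image of $G_S$. For the Torelli group, Johnson's calculation of its abelianization \cite{J2} shows that $|S|\le3$ is enough.

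For $G=J^2\cap\Lambda_n$ we use Omori's theorem \cite{Om}: $G$ is normally generated in $\Lambda_n$ by one bounding pair map, which lies in $G_{\{1,2,3\}}$. So $M$ is generated by $M_{\{1,2,3\}}$ as a module over $\rho^2(\Lambda_n)=\Omega\rtimes\GL(n,\Z)$, where $\Omega$ is the additive group of symmetric matrices.

Since $\Z$ has stable rank $2$, the top $4\times3$ block of a matrix in $\GL(n,\Z)$ can be made left invertible by adding multiples of the lower rows \cite{Va}. It follows that each element of $\rho^2(\Lambda_n)$ factors as
\[
\sigma\,u_1\,g_0\,u_2\,u_3\,g'.
\]
Here $\sigma\in\Omega$ and $g_0\in\GL(4,\Z)$. The factor $g'$ involves only handles $4,\dots,n$, and so fixes $M_{\{1,2,3\}}$. Each $u_i$ is unipotent with one off-diagonal block, for the partition $(3,n-3)$ or $(4,n-4)$.

Each of $\sigma,u_1,u_2,u_3$ is a product of factors $w_i$ as in Lemma~\ref{L:poly}. A factor of $\sigma$ involves at most two handles. A factor of $u_i$ involves at most one handle beyond the first four. The module $M$ is filtered by quotients of $V^2,\dots,V^{k-1}$. So it is killed by any product of
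\[
r=\sum_{j=2}^{k-1}(j+2)=\binom{k+2}{2}-6
\]
of the operators $w_i-1$. Expanding $\prod(1+(w_i-1))$, we see that each of the four elements acts as an integer combination of subproducts with fewer than $r$ factors. Hence $M$ is spanned by the $M_S$ with $|S|\le4+5r\le d$.

\emph{Step 2: modulo $G^k$, the group $G^j$ is normally generated in $G$ by the $G_S^j$ with $|S|\le(j-1)d$.} Step 1 is the case $j=2$. Assume the claim for some $j<k$ and all $n$. As $G$ acts trivially on $V^j$, that module is generated in degree $\le(j-1)d$. By Lemma~\ref{L:CE}, it is the colimit of the $V^j(S)$ with $|S|\le jd$.

Let $K$ be the normal closure in $G$ of $G^k$ and the $G_S^{j+1}$ with $|S|\le jd$. Since $[G_T,G_S^j]\subset G^{j+1}_{S\cup T}$, Step 1 shows that $G^j/K$ is central in $G/K$. It is therefore generated by the $G^j_S$ with $|S|\le(j-1)d$. The maps $V^j(S)=G_S^j/G_S^{j+1}\to G^j/K$, for $|S|\le jd$, assemble to a surjection from their colimit. This surjection is a section of $\tau$. So $K=G^{j+1}$, which completes the induction.
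\end{proof}

\section{The stabilization index of a level $k$ splitting}\label{S:index}

\subsection{Statement of results. Solution to Problem 3}

\begin{theorem}\label{T:index}
Let $k\ge2$ and $g\ge8k^3$.
\begin{enumerate}
\item[{\rm(a)}] Two stably equivalent level $k$ Heegaard splittings of genus $g$ are equal, unless they are minimal.
\item[{\rm(b)}] Every level $k$ Heegaard splitting of genus $g+1$ is a stabilization, unless it is minimal.
\end{enumerate}
\end{theorem}

A stabilization is never minimal, so we obtain the following.

\begin{corollary}\label{C:index}
Two stably equivalent level $k$ splittings of genus $g$ become equal after at most $\max(1,8k^3-g)$ stabilizations. This applies in particular to any two genus $g$ Heegaard splittings of the same oriented $3$-manifold.
\end{corollary}

The exception in (a) is needed already at level $2$, so the bound $1$ cannot be lowered. The proof of Lemma~\ref{L:cancel} is of no use here, since the automorphism it builds need not be induced by a mapping class. We will instead move each element of a Johnson image off the last handle, using the other handles as room to work in.

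\subsection{Eyeglass twists}

Fix $h\in\cM_g$. We work on $\Sigma_{g+1}$, with the handlebodies $N$ and $\bar N=(h\#s)N$. Let $\cA$ and $\cB$ be the groups of classes that extend over them. In this section $B,\bar B\subset H$ are their level $2$ lagrangians. The last handle carries a meridian $b$ of $N$ and a meridian $a$ of $\bar N$. A prime marks the corresponding object for $h$ on $\Sigma_g$.

For classes with $u\cdot v=0$, put
\[
\epsilon(u,v)(x)=x+(x\cdot u)v+(x\cdot v)u .
\]
If curves $u,v,w$ bound a pair of pants, we call $T_wT_u^{-1}T_v^{-1}$ a \emph{twist with lenses $u,v$}. It acts on $H$ as $\epsilon(u,v)^{\pm1}$. It extends over any handlebody in which one lens is a meridian, since the other two curves then bound an annulus there.

Let $E\subset\cA\cap\cB$ be generated by the twists whose lenses are $a$ and a meridian of $N'$, or $b$ and a meridian of $\bar N'$. The group $E_*=\rho^2(E)$ contains $\epsilon(a,c)$ for all $c\in B'$, and $\epsilon(b,c)$ for all $c\in\bar B'$.

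Put $\cG^j=\rho^j(\cA)\cap\rho^j(\cB)$. An element of $\cG'^j$ can be lifted to $\cA'$, and then permutes the generators of $E$ of the first kind. It can also be lifted to $\cB'$, and then permutes those of the second kind. So it normalizes $\rho^j(E)$, and the product, written $E\cG'^j$, is a subgroup of $\cG^j$.

Now fix $j$ with $2\le j<k$. Put $q=j+1$ and $p=4k^2(k-2)$, so that $g\ge2p+3q+4$. Define subgroups of $H^{\otimes q}$ by
\[
\fm=\tau(J^j),\qquad\fa=\tau(J^j\cap\cA),\qquad\fb=\tau(J^j\cap\cB).
\]
The group $\fm$ is invariant under $\Sp(H)$. The groups $\fa$ and $\fb$ depend only on $B$ and $\bar B$, and are invariant under their stabilizers. The kernel of $\cG^{j+1}\to\cG^j$ is identified by $\tau$ with $\fa\cap\fb$. Let $\fe$ be the part of this kernel that lies in $E\cG'^{j+1}$. It contains $\fa'\cap\fb'$ and is invariant under $E_*$.

\begin{lemma}\label{L:twists}
Let $c\in H'$ be primitive.
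\begin{enumerate}
\item[{\rm(i)}] $(\epsilon(b,c)-1)\fm'\subset\fa$ and $(\epsilon(a,c)-1)\fm'\subset\fb$.
\item[{\rm(ii)}] $(\epsilon(a,c)-1)\fa'\subset\fe$ if $c\in B'$, and $(\epsilon(b,c)-1)\fb'\subset\fe$ if $c\in\bar B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be a twist, or its inverse, with lenses $b,c$ that induces $\epsilon(b,c)$. Let $f\in J^j$ be supported on $\Sigma_g$. Then $fef^{-1}$ also has $b$ as a lens, so $[e,f]\in\cA$. Its image under $\tau$ is $(\epsilon(b,c)-1)\tau(f)$. If $c\in\bar B'$, choose the curve $c$ to be a meridian of $\bar N'$. If also $f\in\cB'$, then $e$ and $fef^{-1}$ both lie in $E$. The other two statements are symmetric.
\end{proof}

\subsection{Moving off the last handle}

Let $\fm_a$ be the span of the groups $\epsilon(a,c)\fm'$, where $c\in B'$ is primitive or zero. Define $\fa_a$ in the same way from $\fa'$. Both lie in $(H'\oplus\Z a)^{\otimes q}$. Let $\pr$ be the projection that sets $a=0$, so that $\pr(\epsilon(a,c)x)=x$ for $x\in\fm'$. By Lemma~\ref{L:twists},
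\begin{equation}\label{E:pr}
\begin{aligned}
y\in\fm_a&\ \Longrightarrow\ \pr\,y\in\fm',\quad y-\pr\,y\in\fb,\\
y\in\fa_a&\ \Longrightarrow\ \pr\,y\in\fa',\quad y-\pr\,y\in\fe .
\end{aligned}
\end{equation}

\begin{lemma}\label{L:move}
We have $\fm=\fa+\fm_a$ and $\fa\cap\fm_a=\fa_a$. Only the inequality $g\ge p+2q+2$ is needed. The same holds with the roles of the two handlebodies exchanged.
\end{lemma}

\begin{proof}
Let $x$ lie in the Johnson image of the last handle together with a set $T$ of at most $p+q+1$ others. Choose a set $U$ of $q+1$ further handles. Apply Lemma~\ref{L:poly} to the maps $\epsilon(b,a_i)$, $i\in U$. It shows that $x$ is an integer combination of the elements
\[
\epsilon(b,u)x,\qquad u=\sum_{i\in U'}a_i,\quad\emptyset\ne U'\subset U.
\]
Fix $U'$ and $i\in U'$. Let $\varphi$ be the identity on $H_T$, with $\varphi(a)=u$ and $\varphi(b)=b_i$. This is an isometric embedding into $H'$, and it extends to a symplectic map preserving $B$. So $\varphi x\in\fm'$. Also $\varphi x\in\fa'$ if $x$ comes from the handlebody group of these handles. A check on basis vectors gives
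\begin{equation}\label{E:identity}
\epsilon(a,b_i)\,\varphi x=\epsilon(b,u)\,\epsilon(b_i,-a)\,x .
\end{equation}

The first inclusion of Lemma~\ref{L:twists}(i) concerns $N$ alone, so it applies with handle $i$ in place of the last one. It gives $\epsilon(b_i,-a)x\equiv x$ modulo $\fa$. Since $\epsilon(b,u)$ preserves $\fa$, we get $\epsilon(b,u)x\in\fa+\fm_a$. By Proposition~\ref{P:generation} such elements $x$ span $\fm$. This proves the first equality.

For the second, regard $\fa$ as an FI-module in the handles other than the last. Map it to the quotient of $H^{\otimes q}$ by $(H'\oplus\Z a)^{\otimes q}$. By Proposition~\ref{P:generation} and Lemma~\ref{L:CE}, the kernel is spanned by elements $x$ as above that come from the handlebody group and do not involve $b$. For these, $\epsilon(b_i,-a)x=x$. So \eqref{E:identity} shows that $x\in\fa_a$. Thus $\fa\cap\fm_a\subset\fa_a$, and the other inclusion follows from \eqref{E:pr}.
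\end{proof}

So far $h$ has been arbitrary. \emph{Assume now that it is not minimal.} Its level $2$ pair then has a frame of length one. After changing $h$ within its double coset, we may assume that this frame is the $g$th handle, which we write as $a_0\in\bar B$, $b_0\in B$. This handle need only be trivial in homology.

Let $H''$ be spanned by the first $g-1$ handles, with lagrangians $B''$ and $\bar B''$. A superscript $0$ marks objects for $H^0=H''\oplus\langle a,b\rangle$. The elements $\epsilon(a_0,b)$ and $\epsilon(b_0,a)$ of $E_*$ generate a copy of $\SL(2,\Z)$. It contains an element $\sigma$ that exchanges the last two handles up to sign. Conjugating by $\sigma$, we see that $E_*$ contains the \emph{slides}
\[
\epsilon(a_0,c)\quad(c\in B''),\qquad\epsilon(b_0,\bar c)\quad(\bar c\in\bar B'').
\]

\begin{proposition}\label{P:key}
Let $\cR=(\fa'\oplus\fb')+\{(z,-z):z\in\fe\}$. If $\alpha\in\fa$, $\beta\in\fb$ and $\alpha+\beta\in\fm'$, then $(\alpha,\beta)\in\cR$.
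\end{proposition}

\begin{proof}
\emph{Step 1: two homomorphisms.} Write $x\in\fm$ as $\alpha_1+y$, with $\alpha_1\in\fa$ and $y\in\fm_a$. Put
\[
\Xi(x)=(\alpha_1,\ y-\pr\,y)\in(\fa\oplus\fb)/\cR .
\]
By Lemma~\ref{L:move} and \eqref{E:pr}, this is a well-defined homomorphism. It vanishes on $\fm'$, and $\Xi(\alpha)=(\alpha,0)$ for $\alpha\in\fa$. Exchanging the handlebodies gives $\bar\Xi$, with $\bar\Xi(\beta)=(0,\beta)$ for $\beta\in\fb$. If $\Xi=\bar\Xi$, then $(\alpha,\beta)=\Xi(\alpha+\beta)=0$ in the quotient, as required.

The slides fix $a$ and $b$, and preserve $H'$, $B$, $\bar B$ and $\fe$. So they commute with $\Xi$ and $\bar\Xi$. It is therefore enough to show that $\Xi=\bar\Xi$ on $\fm^0$, and that the translates of $\fm^0$ by products of slides span $\fm$.

\emph{Step 2: agreement on $\fm^0$.} Let $x\in\fm^0$. Applying Lemma~\ref{L:move} to $H^0$, we can represent $\Xi(x)-\bar\Xi(x)$ by a pair $(\alpha_2,\beta_2)\in\fa^0\oplus\fb^0$ whose sum lies in $(H'')^{\otimes q}$. Conjugating Lemma~\ref{L:twists}(ii) by $\sigma$ gives
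\[
(\epsilon(a_0,b)-1)\alpha_2\in\fe,\qquad(\epsilon(b_0,a)-1)\beta_2\in\fe .
\]
Both maps fix $\alpha_2+\beta_2$. So both fix $\alpha_2$ modulo $\fe$, and then so does $\sigma$. Since $\sigma$ also fixes $\alpha_2+\beta_2$, we have
\[
(\alpha_2,\beta_2)=(\sigma\alpha_2,\sigma\beta_2)+(z,-z),\qquad z=\alpha_2-\sigma\alpha_2\in\fe .
\]
The first term lies in $\fa'\oplus\fb'$, so $(\alpha_2,\beta_2)\in\cR$.

\emph{Step 3: spanning.} By Proposition~\ref{P:generation}, it suffices to treat an element $x$ in the Johnson image of the last two handles and a set $T$ of at most $p$ others. Choose a set $U$ of $q+1$ further handles. Let $K$ be the orthogonal complement of $H_{T\cup U}$ in $H''$. Then $K\cap\bar B''$ is a direct summand of $K$, of rank at least $g-1-2(p+q+1)\ge q+1$. Choose $\bar c_1,\dots,\bar c_{q+1}$ from a basis of it, and $\bar u_l\in K$ with $\bar u_l\cdot\bar c_{l'}=-\delta_{ll'}$.

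Apply Lemma~\ref{L:poly} to the maps $a_0\mapsto a_0+a_i$ for $i\in U$, and then to the maps $b_0\mapsto b_0+\bar u_l$. This writes $x$ as an integer combination of elements $\varphi x$, where
\[
\varphi(a_0)=a_0+u,\qquad\varphi(b_0)=b_0+\bar u,
\]
and $\varphi$ fixes $H_T$, $a$ and $b$. Here $u$ is a nonempty sum of distinct $a_i$, and $\bar u$ is a nonempty sum of distinct $\bar u_l$. Choose indices $i$ and $l$ that occur, and put $c=-b_i$ and $\bar c=\bar c_l$.

The composite $\epsilon(b_0,\bar c)\epsilon(a_0,c)\varphi$ sends $a_0$ to $u$ and $b_0$ to $\bar u-c$, and it fixes $H_T$, $a$ and $b$. It is an isometric embedding into $H^0$, so it carries $x$ into $\fm^0$. Thus $\varphi x$ is a translate of an element of $\fm^0$ by two slides.
\end{proof}

Put $\fc=\fm/(\fa+\fb)$.

\begin{corollary}\label{C:graded}
For any $h$, the map $\fc'\to\fc$ is onto. If $h$ is not minimal, and is normalized as above, then this map is bijective and $\fa\cap\fb=\fe$.
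\end{corollary}

\begin{proof}
Surjectivity follows from Lemma~\ref{L:move} and \eqref{E:pr}. Injectivity follows from Proposition~\ref{P:key}. Applied to $(z,-z)$, that proposition gives $\fa\cap\fb\subset(\fa'\cap\fb')+\fe=\fe$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:index}}

We prove (b) first. Let $h_1\in\cM_{g+1}$ be non-minimal. At level $2$ it is a stabilization. Suppose that it agrees with $h\#s$ at level $j<k$. Within its double coset, we may take $h_1=x(h\#s)$ with $x\in J^j$. Since $\fc'\to\fc$ is onto, $x\in\cA x'\cB J^{j+1}$ for some $x'\in J^j$ supported on $\Sigma_g$. Then $h_1$ agrees with $(x'h)\#s$ at level $j+1$. This proves (b) by induction.

For (a), let $h$ be non-minimal and normalized as above. The group $\cG^j$ acts on the set $\fc$ attached to level $j$: the element $\rho^j(\alpha)=\rho^j(\beta)$, with $\alpha\in\cA$ and $\beta\in\cB$, sends the class of $\tau(x)$ to that of $\tau(\alpha x\beta^{-1})$. Two facts follow from the definitions.
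\begin{itemize}
\item An element $x\in J^j$ lies in $\cA\cB J^{j+1}$ exactly when its class is in the orbit of $0$.
\item The stabilizer of $0$ is the image of $\cG^{j+1}$.
\end{itemize}
Moreover $E$ acts trivially. Indeed it acts linearly, and its generators fix the image of $\fm'$ by Lemma~\ref{L:twists}(i).

\begin{lemma}\label{L:goeritz}
$\cG^j=E\cG'^j$ for $2\le j<k$.
\end{lemma}

\begin{proof}
Let $\gamma\in\cG^2$, and write $\gamma(a)=r+v_0a_0+va$ with $r\in\bar B''$. Since $\gamma(a)\cdot\gamma(b)=1$, the integers $v_0$, $v$ and $r\cdot c$, for $c\in B''$, have no common factor. The maps $\epsilon(a_0,c)$ and $\epsilon(a,c)$ add $r\cdot c$ to $v_0$ and to $v$. As $\Z$ has stable rank $2$, they can be used to make $v_0$ and $v$ coprime. Using $\SL(2,\Z)$ and then $\epsilon(b,-r)$, we reach $\gamma(a)=a$. Now $\gamma(b)=b+c$ with $c\in B'$, and $\epsilon(a,c)\gamma$ fixes both $a$ and $b$. So it lies in $\cG'^2$.

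Suppose the lemma holds for $j$, and let $\gamma\in\cG^{j+1}$. After multiplying by an element of $E$, its image in $\cG^j$ lies in $\cG'^j$. This image fixes $0\in\fc$, and hence fixes $0\in\fc'$ by Corollary~\ref{C:graded}. So it lifts to $\cG'^{j+1}$. What is left of $\gamma$ lies in $\fa\cap\fb=\fe\subset E\cG'^{j+1}$.
\end{proof}

Stabilizations can be removed one at a time. So it suffices to show that if $h_1\#s$ and $h\#s$ agree at level $k$, then so do $h_1$ and $h$. They agree at level $2$ by \cite{BJP}, or by Theorem~\ref{T:pairs}(b). Suppose that they agree at level $j<k$, and take $h_1=xh$ with $x\in J^j$.

By hypothesis $x\in\cA\cB J^{j+1}$. So its class in $\fc$ lies in the orbit of $0$ under $\cG^j=E\cG'^j$. As $E$ acts trivially and $\fc'\cong\fc$, its class in $\fc'$ lies in the orbit of $0$ under $\cG'^j$. Thus $h_1$ and $h$ agree at level $j+1$. This proves (a). \qed

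\section{An invariant of genus two splittings}

\subsection{Statement of results. Solution to Problem 4}

By Birman and Hilden \cite{BH}, the splitting given by $h\in\cM_2$ is the double branched cover of a $3$-bridge presentation of a link $L(h)$. This link is the plat closure of a $6$-braid that lifts to $h$, and it depends only on $\Lambda_2h\Lambda_2$. If the cover is a rational homology sphere, the Jones polynomial satisfies $V_L(-1)\ne0$, and we put
\[
\kappa(L)=\frac{d^2}{dx^2}\Big|_{x=0}\log V_L(-e^x).
\]
This number is unchanged if $V_L(t)$ is multiplied by $\pm t^{n/2}$, or if $L$ is replaced by its mirror image.

\begin{theorem}\label{T:example}
The number $\kappa(L(h))$ depends only on the level $6$ splitting of $h$. It takes different values on two genus $2$ Heegaard splittings of the Brieskorn sphere $\Sigma(2,3,7)$. These splittings therefore differ at every level $k\ge6$.
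\end{theorem}

The two splittings are stably equivalent and not minimal. So Theorem~\ref{T:index}(a) is false without a restriction on the genus. Their Heegaard pairs are isomorphic at every level, by Theorem~\ref{T:pairs}.

\subsection{A bracket that is not inner}

In this section $g=2$ and all coefficients are complex. Let $V_{ab}$ be the irreducible representation of $\Sp(4,\C)$ with highest weight $(a,b)$. Let $\fp=L(H)/(\sum[a_i,b_i])$ be the graded Lie algebra of the closed surface group. Then $\fp_2=V_{11}$ has dimension $5$, and $\fp_3=V_{21}$.

Identify $V_{11}$ with the traceless self-adjoint endomorphisms of $H$. Choose a basis $\gamma_1,\dots,\gamma_5$ with $\gamma_m\gamma_n+\gamma_n\gamma_m=2\delta_{mn}$, and let $Y_m\in L_2(H)$ correspond to $\gamma_m$. The formula
\[
D_{mn}(u)=[Y_m,\gamma_nu]+[Y_n,\gamma_mu],\qquad u\in H,
\]
defines derivations that kill $\sum[a_i,b_i]$, and so act on $\fp$. Since $\fp_3$ contains no copy of $H$, we have $\sum_m[Y_m,\gamma_mu]=0$ in $\fp$. So the $D_{mn}$ give an equivariant map from $V_{22}=\mathrm{Sym}^2V_{11}/\C$ to $\Hom(H,\fp_3)$. The target contains $V_{22}$ exactly once. Recall also that $\bigwedge^2V_{22}=V_{42}\oplus V_{20}$.

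\begin{lemma}\label{L:bracket}
The bracket, as a map from $\bigwedge^2V_{22}$ to the outer derivations of $\fp$, is nonzero on $V_{20}$.
\end{lemma}

\begin{proof}
The image of $V_{20}=\bigwedge^2V_{11}$ is spanned by the derivations $\sum_l[D_{ml},D_{ln}]$ with $m\neq n$. Suppose that they are all inner.

Give $\mathfrak{gl}_3$ its trace form $(\ ,\ )$, and give $\Hom(H,\mathfrak{gl}_3)$ the symplectic form
\[
\langle U,U'\rangle=\sum_i(Ua_i,U'b_i)-(Ub_i,U'a_i).
\]
Then $\langle U\gamma_m,U'\rangle=\langle U,U'\gamma_m\rangle$. Extend each point $Z$ of this space to a Lie algebra map. Up to a constant, $Z\mapsto ZD_{mn}$ is the Hamiltonian vector field of $(ZY_m,ZY_n)$. By Euler's formula, $\langle Z[D,D'],Z\rangle=\pm6\langle ZD,ZD'\rangle$ for derivations $D,D'$ of this kind.

Now let $Z$ factor through $\fp$. Then $\langle ZD,Z\rangle=0$ for every inner derivation $D$, so $\sum_l\langle ZD_{ml},ZD_{ln}\rangle=0$ for $m\ne n$. Put $\psi_m(u)=Z[Y_m,u]$. We have $\sum_l\psi_l\gamma_l=0$, and hence $\sum_l\psi_l\gamma_n\gamma_l=2\psi_n$. The Jacobi identity and the relation $\sum[Za_i,Zb_i]=0$ give $\langle\psi_m,\psi_n\rangle=0$. Therefore
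\begin{align*}
0&=\sum_l\langle\psi_m\gamma_l+\psi_l\gamma_m,\ \psi_n\gamma_l+\psi_l\gamma_n\rangle\\
&=9\langle\psi_m,\psi_n\rangle+\sum_l\langle\psi_l,\psi_l\gamma_n\gamma_m\rangle
=\sum_l\langle\psi_l,\psi_l\gamma_n\gamma_m\rangle .
\end{align*}
The products $\gamma_n\gamma_m$ span $\mathfrak{sp}_4$. Taking the element $u\mapsto(a_1\cdot u)a_1$, we obtain
\begin{equation}\label{E:vanish}
\sum_l\big([ZY_l,Za_1],[ZY_l,Za_1]\big)=0 .
\end{equation}

Let $s_{ij}=E_{ij}+E_{ji}$ and $k_{ij}=E_{ij}-E_{ji}$. Take
\[
Za_1=\mathrm{diag}(1,0,-1),\quad Zb_1=-s_{13},\quad Za_2=s_{12},\quad Zb_2=2s_{23}.
\]
Then $Z[a_1,b_1]=-2k_{13}=-Z[a_2,b_2]$, so $Z$ factors through $\fp$. The invariant $\sum Y_l^2\in\mathrm{Sym}^2\fp_2$ is a nonzero multiple of
\[
[a_1,b_1][a_2,b_2]-[a_1,a_2][b_1,b_2]+[a_1,b_2][b_1,a_2],
\]
which $Z$ sends to $-4k_{13}^2+2k_{12}^2+2k_{23}^2$. So the left side of \eqref{E:vanish} is a nonzero multiple of $-4\cdot8+2\cdot2+2\cdot2=-24$. This is a contradiction.
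\end{proof}

\subsection{Proof of Theorem~\ref{T:example}}

Let $\Gamma$ be the mapping class group of the closed surface of genus $2$. The $5$-dimensional Temperley--Lieb representation of the $6$-strand braid group descends to a projective representation of $\Gamma$ \cite{Jo}. At $t=-1$ this is projectively $V_{11}$ \cite[\S2]{Ka}. Setting $t=-e^x$, we get
\[
\theta:\Gamma\to\mathrm{PGL}_5\big(\C[x]/(x^3)\big).
\]

\begin{proposition}\label{P:jones}
The homomorphism $\theta$ is trivial on the image of $J^6$.
\end{proposition}

\begin{proof}
Let $\mathfrak n$ be the complex Malcev Lie algebra of the closed surface group modulo the sixth term of its lower central series. Let $\mathbf G$ be the Zariski closure of the image of $\Gamma$ in $\mathrm{Out}(\mathfrak n)\times\mathrm{PGL}_5(\C[x]/(x^3))$. It is an extension of $\Sp(4,\C)$ by a unipotent group. Let $\fu$ be the Lie algebra of that group, and fix a Levi subgroup. We must show that $\fu$ injects into the first factor.

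For an irreducible $V$, Zariski density gives an injection
\[
\Hom_{\Sp}(H_1(\fu),V)=H^1(\mathbf G;V)\longrightarrow H^1(\Gamma;V).
\]
Watanabe \cite[\S6]{Wa}, using work of Petersen, proved that $H^1(\Gamma;V)$ is $1$-dimensional for $V=V_{22}$ and zero otherwise. So $\fu$ is generated by one copy of $V_{22}$.

In the first factor, filter by the degree of a derivation. The element $-1$ acts by $-1$ in degree $1$, so the generators have degree at least $2$. Their degree $2$ term is nonzero, because a separating twist has nonzero Johnson image on the closed surface \cite{Mo2}. This term is therefore the copy of $V_{22}$ spanned by the $D_{mn}$.

Triple brackets vanish in both factors: in the first because derivations of degree at least $5$ are zero, and in the second because $x^3=0$. Hence $\fu$ is a quotient of $V_{22}\oplus V_{42}\oplus V_{20}$. The summand $V_{22}$ survives in the first factor, and so does $V_{20}$, by Lemma~\ref{L:bracket}. So the kernel of the first projection is contained in $V_{42}$. But the second factor involves only $\mathfrak{pgl}_5=V_{22}\oplus V_{20}$. The kernel is therefore zero.
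\end{proof}

Up to a factor $\pm t^{n/2}$, the Jones polynomial of a $6$-plat is a fixed linear function of the Temperley--Lieb matrix of its braid \cite{Jo}. The coefficients of this function, in the Kauffman bracket normalization, are Laurent polynomials in $t^{1/4}$.

Let $f\in J^6$. By Proposition~\ref{P:jones}, a braid lifting to $f$ acts modulo $x^3$ as a scalar. The fifth power of this scalar is the determinant, a constant times a power of $t^{1/4}$. So the scalar has the form $c\,e^{\mu x}$ with $c\ne0$. Such a factor does not change the second logarithmic derivative. Thus $\kappa(L(fh))=\kappa(L(h))$, which proves the first assertion.

The torus knot $T(3,7)$ and the pretzel knot $P(-2,3,7)$ both have bridge number $3$. Up to orientation, both have double branched cover $\Sigma(2,3,7)$; see \cite{BCZ} for the resulting Heegaard splittings. Take a mirror image if necessary, so that the orientations agree. The Jones polynomials are
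\[
t^6+t^8-t^{14}\qquad\text{and}\qquad t^5+t^7-t^{11}+t^{12}-t^{13}.
\]
At $t=-e^x$, their values and first two derivatives at $x=0$ are $(1,0,-96)$ and $(1,24,360)$. So $\kappa$ equals $-96$ for the first knot and $360-24^2=-216$ for the second. \qed

\section{Postscript: what remains open}\label{S:postscript}

For Heegaard pairs the theory is now as complete at every level as it was at level $2$. For double cosets it falls short of this in two ways.

First, we have not proved that the stabilization index is at most $1$ when $k\ge4$ and $g<8k^3-1$. We do not even have a bound there that is independent of $k$. Theorem~\ref{T:example} rules out the obvious route, which would be to extend Theorem~\ref{T:index}(a) to every genus. It does not, however, give a pair that needs two stabilizations. We have made no attempt to optimize the bound $8k^3$.

Second, for $k\ge4$ we have no complete set of invariants of double cosets. Theorem~\ref{T:index} reduces the non-minimal case in large genus to the stable problem. That problem is strictly finer than its analogue for pairs. All homology spheres have stably isomorphic pairs at every level, by Theorem~\ref{T:pairs}, while their splittings are not all stably equivalent at level $6$ \cite{PR}.

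\end{document}
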